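# The critical window of the hierarchical configuration model: black hubs, finite-time blow-up and a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical white configuration model is superposed with a percolated black one. Clancy found the fixed-time limit of the component sizes when the white degrees are heavy-tailed and the black degrees have bounded second moment. We prove convergence of the whole process, for white degrees in the full Aldous–Limic regime and without the second-moment hypothesis. The limit is a multiplicative coalescent with mass and weight, run on a clock $t/(1-\sigma t)$ that can explode. We identify its marginals explicitly and give a necessary and sufficient condition on the black degrees for the components to remain of critical size. The proof rests on a continuity theorem for the coalescent that needs neither positivity nor $\ell^2$-convergence of the weights.

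## 1. Introduction and results

### 1.1 The model and previous results

Each vertex $i\in[n]$ has $d_i\ge1$ white and $h_i\ge0$ black half-edges. These numbers depend on $n$, and the totals $\ell=\sum d_i$ and $L=\sum h_i$ are even. The half-edges of each colour are matched uniformly, independently for the two colours. Every black edge has an independent Exp(1) clock. The graph $\mathcal G_n(s)$ consists of all white edges and the black edges with clock at most $s$.

Finite sequences are padded with zeros. We write $u(A)=\sum_{i\in A}u_i$, and $\|\cdot\|$ is the $\ell^2$ norm. For a graph $G$ on $\mathbb N$, let $M(x,G)$ list the masses $x(C)$ of its components in decreasing order. In the graph process $G_t(y)$, the edges $\{i,j\}$ appear independently at rates $y_iy_j$. The *multiplicative coalescent with mass and weight* is
$$\mathrm{MC}_2(x,y,t)=M(x,G_t(y)),\qquad x,y\in\ell^2_+ .$$
For $x=y$ this is the multiplicative coalescent, whose Feller property is due to Aldous [1].

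Dhara, van der Hofstad, van Leeuwaarden and Sen [8, 9] found the critical limits of the white graph, for degrees with finite third moment and for power laws with exponent $\tau\in(3,4)$. They also introduced $\mathrm{MC}_2$. Weighted component sizes were treated in [11] for finite third moment and weights $o(n^{2/3}/\log n)$. The strongest results I know for the present problem are those of Clancy [6]:

- **[6, Theorem 1.1].** If $x^n\to x$ and $y^n\to y$ in $\ell^2$, and all $y_i>0$, then $\mathrm{MC}_2(x^n,y^n,t)\Rightarrow\mathrm{MC}_2(x,y,t)$ for each fixed $t$.
- **[6, Theorems 1.4 and 1.5].** Let the white degrees be critical with $\tau\in(3,4)$, so that the largest components have size $b_n=n^{(\tau-2)/(\tau-1)+o(1)}$. Under hypotheses that include $\sum h_i^2=O(n)$, the sizes and black degrees of the white components converge jointly. At each fixed time in the critical window, the component sizes of $\mathcal G_n$ converge to $\mathrm{MC}_2$ started from that limit.

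The limit formula in [6] allows for black hubs, $h_i\sim\beta_ib_n$. However, $n=o(b_n^2)$, so the hypothesis $\sum h_i^2=O(n)$ (Assumption 1.2(v) there) forces $\beta=0$. As stated, that theorem therefore yields only the ordinary multiplicative coalescent. Its other hypotheses require every black hub to be a white hub, and $h/b_n$ to converge in $\ell^2$. We remove all three restrictions.

### 1.2 Results

For $\sigma\ge0$ and $0\le t<1/\sigma$, put
$$\phi(t)=\frac{t}{1-\sigma t}.$$
Convergence in $D([0,1/\sigma),\ell^2_\downarrow)$ means Skorokhod $J_1$ convergence on $[0,T]$ for every $T<1/\sigma$. Our limits have no fixed discontinuities, so it implies convergence at fixed times.

**Theorem 1.** Let $x^n,y^n,x,y\in\ell^2_+$ satisfy
$$\|x^n-x\|\to0,\qquad \|y^n-y\|_\infty\to0,\qquad \|y^n\|^2\to\|y\|^2+\sigma. \tag{1}$$
Then $\mathrm{MC}_2(x^n,y^n,\cdot)\Rightarrow \mathrm{MC}_2(x,y,\phi(\cdot))$ in $D([0,1/\sigma),\ell^2_\downarrow)$. If $t\sigma\ge1$ and $y_iy_j>0$, then $i$ and $j$ are connected in $G_t(y^n)$ with probability tending to 1.

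For the graph we use scales $a_n$, $b_n=\ell/a_n$ and $g_n$, and two hypotheses.

**(W)** We have $a_n^2=o(\ell)$, $\ell=O(a_n^3)$, and
$$\sup_i\Big|\frac{d_i}{a_n}-\theta_i\Big|\to0,\qquad \frac{\sum d_i(d_i-2)}{a_n^2}\to\lambda,\qquad \frac{\sum d_i(d_i-2)^2}{a_n^3}\to\eta+\sum\theta_i^3 .$$
Here $\lambda\in\mathbb R$, $\eta\ge0$, $\theta\in\ell^3_+$, and either $\eta>0$ or $\theta\notin\ell^2$.

**(B)** For some $\alpha,\sigma\ge0$ and $\beta\in\ell^2_+$ with $\langle\theta,\beta\rangle<\infty$,
$$\sup_i\Big|\frac{h_i}{g_n}-\beta_i\Big|\to0,\qquad \frac{\sum h_i^2}{g_n^2}\to\|\beta\|^2+\sigma,\qquad \frac{\sum d_ih_i}{a_ng_n}\to\langle\theta,\beta\rangle+\alpha .$$

Hypothesis (W) covers finite third moments ($\theta=0$), heavy tails ($\eta=0$) and mixtures of the two. Hypothesis (B) only names subsequential limits, by the following observation.

**Selection principle.** Assume (W), $\sum h_i^2=O(g_n^2)$ and $\sum d_ih_i=O(a_ng_n)$. Relabel the vertices so that $d_i/a_n+h_i/g_n$ is nonincreasing. This sequence is bounded in $\ell^3$, so it is $O(i^{-1/3})$ uniformly in $n$. By diagonal extraction and Fatou's lemma, every subsequence has a further subsequence satisfying (W) and (B), with $\theta$ rearranged.

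Let $W$ be a Brownian motion, let $E_i$ be independent Exp(1) variables independent of $W$, and put $\xi_i=E_i/\theta_i\in(0,\infty]$. Define
$$X(s)=\sqrt\eta\,W(s)+\lambda s-\frac{\eta s^2}2+\sum_i\theta_i\big(1_{\{\xi_i\le s\}}-\theta_is\big),\qquad Y(s)=\alpha s+\sum_i\beta_i1_{\{\xi_i\le s\}} .$$
Let $\mathcal E(\eta,\lambda,\theta)$ be the ordered lengths of the excursions of $X$ above its running infimum $\underline X$. Let $(\mathbf x_j,\mathbf y_j)_{j\ge1}$ enumerate the following pairs of mass and weight:

- $(r-l,\ Y(r)-Y(l))$ for each excursion interval $(l,r)$;
- $(0,\beta_i)$ for each $i$ with $\theta_i=0<\beta_i$.

**Theorem 2.** Assume (W) and (B). Then $\mathbf x,\mathbf y\in\ell^2$ a.s. There is a coupling, and a labelling $C_{n,j}$ of the white components (with $C_{n,j}=\emptyset$ for unused labels), such that
$$x^n_j=|C_{n,j}|/b_n,\qquad y^n_j=h(C_{n,j})/g_n$$
satisfy (1) in probability, with limit $(\mathbf x,\mathbf y)$.

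Let $\zeta_n(t)=(\zeta_{n,1}(t),\zeta_{n,2}(t),\dots)$ be the ordered component sizes of $\mathcal G_n(tL/g_n^2)$, divided by $b_n$.

**Theorem 3.** Assume (W), (B), $L\to\infty$ and $L=o(g_n^2)$.

(a) $\zeta_n(\cdot)\Rightarrow\mathrm{MC}_2(\mathbf x,\mathbf y,\phi(\cdot))$ in $D([0,1/\sigma),\ell^2_\downarrow)$.

(b) If $\alpha>0$ and $t\sigma\ge1$, then $\zeta_{n,1}(t)\to\infty$ in probability.

(c) Fix $t\ge0$. Let $B$ range over the components of $G_t(\beta)$, and put
$$\Theta_B=\theta(B)+t\alpha\,\beta(B),\qquad \Lambda=\lambda+t\alpha^2+\sum_B\Big(\Theta_B^2-\sum_{i\in B}\theta_i^2\Big).$$
Then $\Theta\in\ell^3$ and $\Lambda<\infty$ a.s. The vector $\mathrm{MC}_2(\mathbf x,\mathbf y,t)$ has the law of $\mathcal E(\eta,\Lambda,\Theta)$, sampled conditionally on $(\Lambda,\Theta)$.

The last theorem concerns the time scale of [6], namely $g_n=b_n$. Let $h_{(1)}\ge h_{(2)}\ge\cdots$ be the ordered black degrees, and put
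$$\bar\sigma=\lim_{K\to\infty}\limsup_{n\to\infty}b_n^{-2}\sum_{i>K}h_{(i)}^2 .$$

**Theorem 4.** Assume (W), $g_n=b_n$, $L=o(b_n^2)$ and $\liminf \ell^{-1}\sum_{i:h_i\ge1}d_i>0$. Fix $t>0$. Then $(\zeta_{n,1}(t))_n$ is tight **if and only if**
$$\sum h_i^2=O(b_n^2),\qquad \sum d_ih_i=O(\ell),\qquad t\bar\sigma<1. \tag{2}$$
If (2) holds, every subsequential limit of $\zeta_n(t)$ is one of those in Theorem 3. Otherwise $\zeta_{n,1}(t)\to\infty$ in probability along a subsequence.

### 1.3 Comparison and examples

Theorem 1 with $\sigma=0$ strengthens [6, Theorem 1.1]: it drops positivity and gives convergence of processes.

Theorem 1.5 of [6] is the fixed-time case $\eta=\sigma=0$, $\beta=0$, $g_n=b_n$ of Theorem 3(a). To compare, keep the same $b_n$. Our $\theta$ and $\lambda$ are those of [6] divided by the mean white degree $\kappa$, and we read the jump rates in [6] as $\theta_i/\kappa$, as in [9].

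Two examples show behaviour outside the limit formula of [6].

1. Let $h_i=1$, except at $k_n$ vertices of white degree one, where $h_i\sim b_n\sqrt{\sigma/k_n}$. If $k_n\to\infty$ slowly, (B) holds with $g_n=b_n$, $\alpha=1$ and $\beta=0$. The limit at time $t$ is $\mathcal E(\eta,\lambda+t/(1-\sigma t),\theta)$. The graph leaves the critical window at the finite time $1/\sigma$.

2. Let $d_i\asymp(n/i)^{1/(\tau-1)}$ satisfy (W), with $\tau\in(3,4)$, and let $h_i\asymp(n/i)^{(\tau-2)/(\tau-1)}$. Then $\sum d_ih_i\asymp n\log n$, so tightness fails at every positive time on the scale of [6]. Theorem 3 applies with $g_n=\sum d_ih_i/a_n$, and shows that the window is narrower by a factor of order $\log^2n$.

### 1.4 Results used

Besides the martingale functional CLT [10, Theorem 7.1.4] and the standard approximation theorem for weak convergence [5, Theorem 3.2], we use four results. In the first two, $(\eta,\lambda,\theta)$ is any triple allowed in (W).

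**(AL1)** [2, Proposition 14]. $X(s)\to-\infty$ in probability, and $\mathbb P(X(s)=\underline X(s))=0$ for each $s>0$.

**(AL2)** [2, Theorem 2]. The multiplicative coalescent started from $\mathcal E(\eta,\lambda,\theta)$ has the law of $\mathcal E(\eta,\lambda+t,\theta)$ at time $t$.

**(R)** [4, Theorem VII.1]. A Lévy process with no negative jumps and non-monotone paths enters $(-\infty,0)$ immediately.

**(CS)** [3, Theorem 1]. Let $\Sigma=\sum_\pi I_\pi$ be a sum of indicators with finite mean. Suppose each $I_\pi$ is independent of the family of indicators outside a neighbourhood $B_\pi\ni\pi$. Then
$$|\mathbb P(\Sigma=0)-e^{-\mathbb E\Sigma}|\le\sum_\pi\sum_{\pi'\in B_\pi}\mathbb EI_\pi\,\mathbb EI_{\pi'}+\sum_\pi\sum_{\pi'\in B_\pi\setminus\{\pi\}}\mathbb E[I_\pi I_{\pi'}].$$

Paths are always self-avoiding, and "whp" means with probability tending to 1.

## 2. Proof of Theorem 1

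Define
$$\Psi(t,y)=\int_0^\infty e^{-s}\prod_k(1+sty_k^2)\,ds .$$
The *$t$-weight* of a path is the product of $ty_ay_b$ over its edges $\{a,b\}$. It bounds the probability that the path is present in $G_t(y)$. Part (a) of the next lemma extends to all times a familiar bound for $t\|y\|^2<1$ (see [13, Lemma 2.1]).

**Lemma 5.** Let $x,y\in\ell^2_+$.

(a) The total $t$-weight of the paths from $i$ to $j\neq i$ is at most $ty_iy_j\Psi(t,y)<\infty$.

(b) Under (1), $\sup_n\Psi(T,y^n)<\infty$ whenever $T\sigma<1$.

(c) If $G'_t\subset G_T(y)$ for all $t\le T$, then
$$\mathbb E\sup_{t\le T}\|M(x,G'_t)-M(x1_{[m]},G'_t)\|^2\le\big(1+T\|y\|^2\Psi(T,y)\big)\sum_{i>m}x_i^2 .$$

*Proof.* Let $e_k$ be the $k$th elementary symmetric function of $(y_v^2)_v$. The paths with $k$ interior vertices have total weight at most $ty_iy_j\,k!\,t^ke_k$. Summing over $k$, with $k!=\int_0^\infty s^ke^{-s}ds$, gives the bound in (a).

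If $t\sum_{k>m}y_k^2\le q<1$, then
$$\Psi(t,y)\le\int_0^\infty e^{-(1-q)s}(1+st\|y\|^2)^m\,ds<\infty .$$
This completes (a). It also gives (b), because $\sum_{k>m}(y_k^n)^2\to\sigma+\sum_{k>m}y_k^2$.

For (c), put $u=x-x1_{[m]}$. Decreasing rearrangement is a contraction in $\ell^2$, so the supremum is at most $\|M(u,G_T(y))\|^2$. By (a), this has mean at most $\|u\|^2+T\Psi(T,y)\langle u,y\rangle^2$. Apply Cauchy–Schwarz. ∎

Let $\Pi^m_t(y)$ be the partition of $[m]$ induced by connectivity in $G_t(y)$. By (a), only finitely many paths join vertices of $[m]$ at any finite time. Edge times are distinct and have no atoms. So $\Pi^m$ is a right-continuous step process without fixed jumps, and each jump merges exactly two classes. By (c), $\mathrm{MC}_2(x,y,\cdot)$ is then càdlàg in $\ell^2_\downarrow$, without fixed jumps.

**Lemma 6.** Under (1), $\Pi^m_\cdot(y^n)\Rightarrow\Pi^m_{\phi(\cdot)}(y)$ in $J_1$ on $[0,T]$, for every $T<1/\sigma$.

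*Proof.* Choose $m_n\to\infty$ with $\sum_{k\le m_n}(y^n_k-y_k)^2\to0$. Call the vertices $k>m_n$ *dust*, and let $z^n$ be their weight vector. Then $\|z^n\|^2\to\sigma$ and $\|z^n\|_\infty\to0$.

*Step 1: bridges.* Fix $N\ge m$. A *bridge* is an unoriented path with distinct endpoints in $[N]$ whose interior vertices, if any, are dust. Let $\tau^n_{ab}$ be the first time a bridge between $a$ and $b$ is present. We claim that for any $t_{ab}\in[0,1/\sigma)$,
$$\mathbb P(\tau^n_{ab}>t_{ab}\text{ for all }a<b\le N)\to\exp\Big(-\sum_{a<b\le N}y_ay_b\,\phi(t_{ab})\Big). \tag{3}$$

Let $\Sigma_K$ count the bridges that have between 1 and $K$ interior vertices and are present at the time $t_{ab}$ assigned to their endpoints. The rates of their edges tend to zero uniformly. Allowing repeated dust vertices changes the total weight by $O(\|z^n\|_\infty^2)$. Hence
$$\mathbb E\Sigma_K\to\sum_{a<b}y_ay_b\sum_{k=1}^Kt_{ab}^{k+1}\sigma^k .$$

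Apply (CS), with two bridges being neighbours when they share an edge. In the union of two distinct neighbouring bridges, every dust vertex has degree at least 2. Some dust vertex has degree at least 3, since otherwise following the two bridges from the shared edge would show that they coincide.

There are finitely many shapes for the union. Each contributes at most
$$C\prod_{v}\sum_k(z_k^n)^{\deg v}=O(\|z^n\|_\infty),$$
where $v$ ranges over the dust vertices of the shape. This bounds the second sum in (CS). The first is bounded in the same way, counting degrees with multiplicity, since a shared dust vertex then has degree 4. Thus $\mathbb P(\Sigma_K=0)-e^{-\mathbb E\Sigma_K}\to0$.

The expected number of longer bridges is at most $C\sum_{a<b}\sum_{k>K}(t_{ab}\|z^n\|^2)^k$, which vanishes as $n\to\infty$ and then $K\to\infty$. The direct edges $\{a,b\}$ are independent of the other bridges and supply the term $k=0$. Since $\sum_{k\ge0}t^{k+1}\sigma^k=\phi(t)$, (3) follows.

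*Step 2: connection times.* Fix $T'\in(T,1/\sigma)$ and truncate all times at $T'$. The time at which $i,j\in[m]$ become connected using only $[N]$ and dust is the minimum, over paths in $[N]$ from $i$ to $j$, of the largest $\tau^n_{ab}$ along the path. By (3), these times converge jointly to the connection times in $G_{\phi(\cdot)}(y)$ restricted to $[N]$.

By Lemma 5(a), the probability that some path from $i$ to $j$ in $G_{T'}(y^n)$ visits $(N,m_n]$ is at most
$$T'^2\,\Psi(T',y^n)^2\,y_i^ny_j^n\sum_{N<k\le m_n}(y_k^n)^2 .$$
This vanishes as $n\to\infty$ and then $N\to\infty$. The analogous bound holds for paths leaving $[N]$ in $G_{\phi(T')}(y)$. So the unrestricted connection times converge jointly.

*Step 3: the topology.* By Skorokhod representation, assume that they converge a.s. Surround the jumps of the limiting partition process in $[0,T]$ by small disjoint intervals. For large $n$, the two partition processes agree outside these intervals. Across each interval exactly two classes merge, so the monotone process $\Pi^m(y^n)$ jumps exactly once there. This proves $J_1$ convergence. ∎

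*Proof of Theorem 1.* The vector $M(x^n1_{[m]},G_t(y^n))$ is a continuous function of $(x_i^n)_{i\le m}$ and $\Pi^m_t(y^n)$. So Lemma 6 gives convergence for the truncated masses, and Lemma 5(b,c) removes the truncation.

If $t\sigma\ge1$, then for every $t'<1/\sigma$, Lemma 6 gives
$$\liminf_n\mathbb P\big(i\leftrightarrow j\text{ in }G_t(y^n)\big)\ge1-e^{-\phi(t')y_iy_j}.$$
Let $t'\uparrow1/\sigma$. ∎

## 3. Percolated matchings

Consider deterministic blocks $j\in\mathbb N$, where block $j$ has mass $x_j^n$ and $g_ny_j^n$ half-edges. Assume that the total number $L$ of half-edges is even, $L\to\infty$ and $L=o(g_n^2)$. Match the half-edges uniformly and give the edges independent Exp(1) clocks. Let $\Gamma^n_t$ be the graph on blocks formed by the edges with clock at most $tL/g_n^2$.

As in [6, 9], we compare $\Gamma^n$ with a process in which half-edges are not used up.

**Proposition 7.** Theorem 1 and Lemma 6 hold with $\Gamma^n_t$ in place of $G_t(y^n)$.

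*Proof.* Let each unordered pair of distinct half-edges *ring* at an independent exponential time of rate $g_n^{-2}$. The pairs that have rung by time $u$ generate $G_u(y^n)$. *Accept* a pair when it rings if neither of its half-edges belongs to an earlier accepted pair. The accepted pairs generate $\tilde G^n_u\subset G_u(y^n)$.

Suppose $2q$ half-edges are unused. In both $\tilde G^n$ and $\Gamma^n$, the next edge is a uniform pair of unused half-edges. It arrives at rate $q(2q-1)/g_n^2$ in the first process and $qL/g_n^2$ in the second. We may therefore take
$$\Gamma^n_{t_n(u)}=\tilde G^n_u,\qquad t_n(u)=\int_0^u\frac{(2q(v)-1)\vee1}{L}\,dv .$$
Since $\mathbb E[L-2q(u)]\le uL^2/g_n^2=o(L)$, we have $t_n(u)\to u$ locally uniformly in probability. It thus suffices to prove the convergence statements for $\tilde G^n$.

Fix $T<T'<1/\sigma$ and $i\ne j$. Consider paths of blocks from $i$ to $j$, together with a pair of half-edges for each edge, all of which have rung by time $T$. By Lemma 5, the expected number of these with more than $K$ edges is at most $C(T/T')^K$.

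Now fix the number $k\le K$ of edges. A pair on such a path can be rejected in only two ways.

- Two consecutive pairs share a half-edge. In the path count, this replaces one factor $\|y^n\|^2$ by $L/g_n^2$.
- A pair not on the path has rung and meets one of the at most $2k$ half-edges of the path. This has conditional probability at most $2kTL/g_n^2$.

Both contributions tend to zero. Hence whp $\tilde G^n_u$ and $G_u(y^n)$ induce the same partition of $[m]$ for all $u\le T$. This transfers Lemma 6. Lemma 5(c) applies to $\tilde G^n$, and the rest of the proof of Theorem 1 is unchanged. ∎

**Lemma 8.** Suppose $\|y^n\|\to\infty$ and $y_1^n,y_2^n\ge\varepsilon>0$. Then, for every $t>0$, blocks 1 and 2 are connected in $\Gamma^n_t$ whp.

*Proof.* Fix $K>1+2\varepsilon^2+1/t$. Move half-edges, one at a time, to new blocks of their own, keeping $y^n_1,y^n_2\ge\varepsilon$. Stop as soon as $\|y^n\|^2\le K$. This point is reached, because making all permitted moves leaves $\|y^n\|^2=2\varepsilon^2+o(1)$. Each move changes $\|y^n\|$ by $O(1/g_n)$, so the new weights satisfy $\|y^n\|^2\to K$. The moves cannot create a connection between blocks 1 and 2.

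Order the other blocks by decreasing weight, and set all masses to zero. Every subsequence has a further subsequence satisfying (1), with $\|y\|^2+\sigma=K$. If $t\sigma\ge1$, Proposition 7 gives connection whp.

Otherwise $\|y\|^2\ge K-1/t>1$. Using paths of length one and two, and $\phi(t)\ge t$, the limiting probability of no connection is at most
$$e^{-ty_1y_2}\prod_{k\ge3}\big(1-(1-e^{-t\varepsilon y_k})^2\big)\le\exp\Big(-c\sum_k\min(y_k,y_k^2)\Big)\le e^{-c\|y\|},$$
where $c=c(t,\varepsilon)>0$. The first inequality uses $y_1y_2\ge\varepsilon(y_1+y_2)/2$ and $-\log(1-(1-e^{-z})^2)\asymp\min(z,z^2)$. The second uses $\min(y_k,y_k^2)\ge y_k^2/\|y\|$. Let $K\to\infty$. ∎

## 4. Proof of Theorem 2

In this section the vertex set may be any finite subset of $\mathbb N$, and the $h_i$ may be any nonnegative reals. We use this freedom in Sections 5 and 6.

### 4.1 Excursions of the limit

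**Lemma 9.** Almost surely:

(a) $\underline X(s)\to-\infty$, and $\{s:X(s)=\underline X(s)\}$ has Lebesgue measure zero;

(b) $X(\xi_i-)>\underline X(\xi_i)$ whenever $\xi_i<\infty$;

(c) each excursion $(l,r)$ satisfies $\underline X(s)>\underline X(l)=\underline X(r)>\underline X(s')$ for all $s<l$ and $s'>r$.

*Proof.* Part (a) follows from (AL1) and Fubini's theorem.

For (b), the process $X-\theta_i1_{\{\xi_i\le\cdot\}}$ has the same form as $X$, is independent of $\xi_i$, and agrees with $X$ before $\xi_i$. Apply (AL1) to it at time $\xi_i$.

For (c), let $\xi_i$ be the first point of a Poisson process $P_i$ of rate $\theta_i$. The Lévy process
$$\mathcal L(s)=\sqrt\eta\,W(s)+\lambda s+\sum_i\theta_i(P_i(s)-\theta_is)$$
has unbounded variation and no negative jumps, and $\mathcal L-X$ is nondecreasing. For rational $q$, apply (R) at the stopping time $\inf\{s\ge q:X(s)=\underline X(s)\}$. It follows that $\underline X$ decreases immediately after every excursion. By (a), every interval $(s,l)$ meets an earlier excursion, which gives the other strict inequality. ∎

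By (b), the set $\{X=\underline X\}$ is closed, and every jump of $Y$ lies strictly inside an excursion. Also, $X-\underline X$ is bounded away from zero on compact subintervals of an excursion.

### 4.2 Sums over exponential clocks

For each vertex $i$ put $r_i=d_i/a_n$, $u_i=(d_i-2)/a_n$ and $\xi_i^n=E_i/r_i$. Then $|u_i|\le r_i$. Moreover $\sum r_i^3=O(1)$, since $d^3\le C(d(d-2)^2+d)$. With $I_i(s)=1_{\{\xi^n_i\le s\}}$, define
$$X_n=\sum u_iI_i,\qquad V_n=b_n^{-1}\sum I_i,\qquad Y_n=g_n^{-1}\sum h_iI_i,\qquad H_n=\sum u_i^2I_i .$$
Let $H(s)=\eta s+\sum\theta_i^21_{\{\xi_i\le s\}}$. By (W), $H(s)\to\infty$ a.s. as $s\to\infty$.

**Lemma 10.** Jointly with $\xi_i^n\to\xi_i$ for all $i$, we have $(X_n,V_n,Y_n,H_n)\Rightarrow(X,\mathrm{id},Y,H)$ in the product $J_1$ topology.

*Proof.* Each of $V_n,Y_n,H_n$ has the form $\sum v_i^nI_i$, where $v^n\ge0$ converges uniformly to a null sequence $v$, and
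$$\sum v_i^nr_i\to\sum v_i\theta_i+c .$$
Here $c=1,\alpha,\eta$ respectively. Let $m_n\to\infty$ slowly and split the sum into three ranges.

- The sum over $i>m_n$ has mean $cs+o(1)$ and variance at most $s\max_{i>m_n}v_i^n\sum v_i^nr_i\to0$. Being monotone, it converges locally uniformly in probability.
- The sum over $m<i\le m_n$ has mean at most $s\sum_{i>m}v_i\theta_i+o(1)$.
- The sum over $i\le m$ converges a.s. in $J_1$.

Letting $m\to\infty$ proves that these three processes converge in probability.

Next, $X_n(s)=\sum u_i(I_i(s)-r_is)+(\lambda+o(1))s$. For any index set $J$,
$$\sum_Ju_i(I_i(s)-r_is)=\mathcal M_J(s)-\int_0^s\sum_Ju_ir_iI_i(v)\,dv, \tag{4}$$
where $\mathcal M_J$ is a martingale with $\langle\mathcal M_J\rangle_s=\sum_Ju_i^2r_i(s\wedge\xi_i^n)$.

Take $J=\{i>m_n\}$. For slowly growing $m_n$ we have $\max_Jr_i\to0$ and $\sum_Ju_i^2r_i\to\eta$. Also
$$\sum_Ju_ir_i^2=\sum_Ju_i^2r_i+\frac2{a_n}\sum_Ju_ir_i\to\eta .$$
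Since $\sum_Jr_i^4\to0$, we get $\langle\mathcal M_J\rangle_s\to\eta s$ in $L^1$. The integrand in (4) has mean $\eta v+o(1)$ and variance $o(1)$, uniformly for bounded $v$. The jumps of $\mathcal M_J$ tend to zero uniformly. By the martingale CLT, (4) converges to $\sqrt\eta\,W(s)-\eta s^2/2$. It is independent of $(E_i)_{i\le m_n}$, so in the joint limit $W$ is independent of $(E_i)$.

For $J=(m,m_n]$, Doob's inequality bounds the mean of the supremum of $|(4)|$ on $[0,T]$ by $2\sqrt{T\delta}+T^2\delta$, where $\delta=\sum_Jr_i^3\le\sum_{i>m}\theta_i^3+o(1)$. The same bound controls the tail of the series defining $X$. The first $m$ terms converge a.s. Let $m\to\infty$. ∎

### 4.3 The exploration

Generate the white graph as follows.

- If no half-edge is active, discover a new vertex chosen proportionally to its degree, and activate its half-edges. This starts a component.
- Otherwise pair an active half-edge with a uniformly chosen other unpaired half-edge. If the partner is active, call this a *surplus step*. If not, discover the partner's vertex and activate its other half-edges.

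Whenever a vertex is discovered, it is chosen proportionally to degree among the undiscovered vertices. As in [1, 2], we may therefore let vertex $i$ be discovered at time $\xi_i^n$. Surplus steps are decided by additional randomness and are performed instantly after the preceding discovery.

At time $s$, after any such steps, let $A_n(s)$ be the number of active half-edges. Let $S_n(s)$ and $R_n(s)$ count the surplus steps and the components started so far. Put $Z_n=X_n-2S_n/a_n$. Counting half-edges gives the identity below, and the inequalities follow because $A_n\ge 0$ vanishes at the end of each component:
$$A_n=a_nZ_n+2R_n,\qquad -2R_n\le a_n\underline Z_n\le-2R_n+2. \tag{5}$$

We claim that $S_n(T)$ is tight for each $T$. Up to time $T$, the number of active half-edges never exceeds $2a_n\sup_{[0,T]}|X_n|+2$, and $b_nV_n(T)$ vertices are discovered.

Let $S^*$ count the surplus steps, among the first $Kb_n$ steps, that are taken when at most $Ka_n$ half-edges are active. Then
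$$\mathbb ES^*\le\frac{K^2a_nb_n}{\ell-2Kb_n}\to K^2 .$$
By taking $K$ large, we can make the following event as likely as we wish for large $n$: at most $Ka_n$ half-edges are active up to time $T$, and $b_nV_n(T)+S^*<Kb_n-1$. On this event fewer than $Kb_n$ steps occur by time $T$, so $S_n(T)\le S^*$. This proves the claim.

By Skorokhod representation, assume that the convergence in Lemma 10 holds a.s. and that $S_n/a_n\to0$ locally uniformly a.s. Sample the rest of the exploration from its conditional law. By (5),
$$A_n/a_n\to X-\underline X\ \text{ in }J_1,\qquad 2R_n/a_n\to-\underline X\ \text{ locally uniformly}.$$

Fix an excursion $e=(l,r)$. For large $n$, $A_n>0$ on any given compact subinterval of $e$, so a single component $C_n(e)$ is explored throughout that subinterval. By Lemma 9(c), new components start arbitrarily close to both $l$ and $r$. Thus the exploration interval of $C_n(e)$ converges to $[l,r]$. Since $Y$ is continuous at $l$ and $r$,
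$$|C_n(e)|/b_n\to r-l,\qquad h(C_n(e))/g_n\to Y(r)-Y(l). \tag{6}$$

### 4.4 The remaining components

The next lemma uses Janson's path-counting method [12].

**Lemma 11.** In a configuration model with $\Delta=\sum_vd_v(2-d_v)>3$, distinct vertices satisfy $\mathbb P(i\leftrightarrow j)\le d_id_j/(\Delta-3)$.

*Proof.* Let $\ell'$ be the total degree, so that $\sum d_v(d_v-1)=\ell'-\Delta$. Let $N$ be the number of vertices of degree at least 2. At least $\Delta$ vertices have degree one, so $2N\le\ell'-3$.

By Maclaurin's inequality, the expected number of paths from $i$ to $j$ with $k\le N$ interior vertices is at most
$$\frac{d_id_j}{\ell'-1}\prod_{p=0}^{k-1}\frac{(\ell'-\Delta)(1-p/N)}{\ell'-3-2p}\le\frac{d_id_j}{\ell'-1}\Big(\frac{\ell'-\Delta}{\ell'-3}\Big)^k .$$
Sum over $k$. ∎

For $v\ge0$ write $Q_v(C)=\sum_{i,j\in C,\,i\ne j}v_iv_j$. From $v(C)^2\le v(C)\max_Cv+Q_v(C)$, applied to finite subsets if necessary, we get
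$$v(C)\le\max_Cv+\sqrt{Q_v(C)}. \tag{7}$$

Put $w_i=1/b_n+h_i/g_n$ for each vertex $i$, so that $\sum w_id_i=O(a_n)$. Call a component *early* if it is started by time $T$, and *late* otherwise. Let $\rho_n$ be the first time $s\ge T$ with $A_n(s)=0$. Almost surely $T$ lies in an excursion, and $\rho_n$ converges to its right endpoint $\rho$.

Given the exploration up to $\rho_n$, the late components form a configuration model on the undiscovered vertices. Its parameter $\Delta_n$ satisfies
$$a_n^{-2}\Delta_n=H_n(\rho_n)+\frac{2X_n(\rho_n)}{a_n}-\lambda+o(1)\ge H_n(T)-\lambda-o(1).$$
By Lemma 11, when $\Delta_n>3$, the conditional mean of $\sum_{C\text{ late}}Q_w(C)$ is at most $Ca_n^2/(\Delta_n-3)$. Since $H(T)\to\infty$, for every $\varepsilon>0$,
$$\lim_{T\to\infty}\limsup_n\mathbb P\Big(\sum_{C\text{ late}}Q_w(C)>\varepsilon\Big)=0. \tag{8}$$

*Massless blocks.* Suppose $\theta_i=0<\beta_i$. Then $\xi_i^n\to\infty$, so for every $T$ the component $C$ of $i$ is eventually late. We have $Q_w(C)\ge w_i(w(C)-w_i)$ and $w_i\to\beta_i$. So (8) gives $w(C)-w_i\to0$ in probability. Hence $(|C|/b_n,h(C)/g_n)\to(0,\beta_i)$, and two such vertices lie in different components whp.

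Together with (6), this attaches to each limit block $j$ a component $C_{n,j}$ whose mass and weight converge in probability to $(\mathbf x_j,\mathbf y_j)$. For fixed $k$, the first $k$ of these components are defined and distinct whp. Use these labels on the longest initial segment where they are defined and distinct, and give all other components larger labels.

*The tail.* Call a quantity *negligible* if it tends to zero in probability as $n\to\infty$ and then $k\to\infty$.

The total $w$-weight of the early components converges to $\rho+Y(\rho)$. By Lemma 9(a,b), this equals the sum of $\mathbf x_j+\mathbf y_j$ over the excursions in $[0,\rho]$. So, by (6), the early components with labels above $k$ have negligible total $w$-weight. With (8), this shows that
$$\sum_{j>k}Q_w(C_{n,j})\ \text{ is negligible}. \tag{9}$$
There are at most $\ell=o(b_n^2)$ vertices. Hence (9) implies that $\sum_{j>k}(x_j^n)^2$ is negligible.

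Let $U=\bigcup_{j>k}C_{n,j}$, and choose $m_n\to\infty$ with $\sum_{i\le m_n}(h_i/g_n-\beta_i)^2\to0$. Each fixed vertex $i$ with $\beta_i>0$ belongs whp to the component attached to its own limit block, which is either its massless block or the excursion containing $\xi_i$. So $\sum_{i\in U}\beta_i^2$ is negligible. Hence so are $\max_Uh_i/g_n$ and $\sum_{i\in U,\,i\le m_n}(h_i/g_n)^2$. Moreover,
$$\sum_{i>m_n}\frac{h_i^2}{g_n^2}\to\sigma,\qquad \sum_{i>m_n,\ i\notin U}\frac{h_i^2}{g_n^2}\le\max_{i>m_n}\frac{h_i}{g_n}\,\sum_{j\le k}y_j^n\to0\ \text{ in probability}.$$
Thus $\sum_U(h_i/g_n)^2-\sigma$ is negligible. By (7) and (9), so are
$$\max_{j>k}y_j^n\qquad\text{and}\qquad\sum_{j>k}(y_j^n)^2-\sigma .$$

Fatou's lemma now gives $\mathbf x,\mathbf y\in\ell^2$ a.s. These tail estimates and coordinatewise convergence give (1) in probability. Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

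**Parts (a) and (b).** Use the coupling of Theorem 2, and pass to subsequences along which (1) holds a.s. Given the white graph, the black edges between white components form the process $\Gamma^n$ of Section 3. Proposition 7 gives (a).

If $\alpha>0$, every excursion block has positive weight. For $t\sigma\ge1$, Proposition 7 shows that any finitely many of them lie in one component whp. Their total mass is infinite by Lemma 9(a). This gives (b).

**Part (c).** We compute the limit of one auxiliary graph in two ways.

*The parameters.* Put $v=\theta+t\alpha\beta$. Then
$$\Lambda=\lambda+t\alpha^2+2t\alpha\langle\theta,\beta\rangle+t^2\alpha^2\|\beta\|^2+\sum_BQ_v(B).$$
By Lemma 5(a), the last sum has mean at most $t\Psi(t,\beta)\langle v,\beta\rangle^2<\infty$. So $\Lambda<\infty$ a.s., and (7) gives $\Theta\in\ell^3$. Also $\sum\Theta_B^2\ge\sum\theta_i^2$, so $(\eta,\Lambda,\Theta)$ is allowed in (W).

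Index each component by its least element, and put zeros at the other indices. Let $(\Lambda^m,\Theta^m)$ be the parameters obtained from $\beta'=\beta1_{[m]}$, using the edges of $G_t(\beta)$ inside $[m]$. By monotone convergence, $\Lambda^m\to\Lambda$ and $\Theta^m\to\Theta$ coordinatewise. Since $\|\Theta^m\|_3\le\|\Theta\|_3$, the latter convergence holds in $\ell^3$.

*The auxiliary graph.* Put $\varepsilon_n=\alpha/b_n$. Add to the white graph independent edges $\{i,j\}$ with probabilities
$$1-\exp\big(-t(\beta_i'+\varepsilon_n)(\beta_j'+\varepsilon_n)\big).$$
If $m=m_n\to\infty$ slowly, the weights $h_i'=b_n\beta_i'+\alpha$ satisfy (B) with scale $b_n$, the same $\alpha$ and $\beta$, and $\sigma=0$. By Theorems 2 and 1, the rescaled component sizes of this graph converge to $\mathrm{MC}_2(\mathbf x,\mathbf y,t)$.

*The second computation.* The added edges are the union of two independent graphs. The graph $F_n$ has edge rates $t(\beta_i'\beta_j'+\varepsilon_n\beta_i'+\varepsilon_n\beta_j')$, and $F_n'$ has the constant edge rate $t\varepsilon_n^2$.

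First keep $m$ fixed. Every edge of $F_n$ meets $[m]$, and we can couple so that whp $F_n$ agrees with $G_t(\beta)$ on $[m]$. For $i\le m$, let $\mathcal N_i$ be the set of $F_n$-neighbours of $i$ outside $[m]$. It contains each vertex $j>m$ independently with probability $(1+o(1))t\alpha\beta_i/b_n$. These sets are disjoint whp, because $n=o(b_n^2)$. Since $\sum d_j^2=O(\ell)$,
$$\mathbb E\frac{d(\mathcal N_i)}{a_n}\to t\alpha\beta_i,\qquad \operatorname{Var}\frac{d(\mathcal N_i)}{a_n}\le\mathbb E\sum_{j\in\mathcal N_i}\frac{d_j^2}{a_n^2}=O(1/a_n). \tag{10}$$

Contract each component of $F_n$ to its least vertex, adding up the white degrees. By (10), the absorbed vertices outside $[m]$ have degrees uniformly $o_{\mathbb P}(a_n)$, and their original contributions to the two normalised sums in (W) vanish. The contracted vertices in $[m]$ have rescaled degrees converging to the corresponding entries of $\Theta^m$. So the contracted degrees satisfy (W) in probability, with parameters $(\eta,\Lambda^m-t\alpha^2,\Theta^m)$. The contraction removes $O_{\mathbb P}(a_n)=o_{\mathbb P}(b_n)$ vertices.

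By a diagonal argument, for $m_n\to\infty$ slowly enough, (W) holds in probability with parameters $(\eta,\Lambda-t\alpha^2,\Theta)$, and still only $o_{\mathbb P}(b_n)$ vertices are removed.

Given $G_t(\beta)$ and $F_n$, the contracted white graph is a configuration model. Apply Theorem 2 conditionally, with $h=0$, along a.s. convergent subsequences. The rescaled component sizes of the union of the white graph and $F_n$ converge to $\mathcal E(\eta,\Lambda-t\alpha^2,\Theta)$.

Adding $F_n'$ runs the ordinary multiplicative coalescent for time $t\alpha^2$. By Theorem 1 and (AL2), the limit is $\mathcal E(\eta,\Lambda,\Theta)$. The two limits must have the same law, which proves (c). ∎

## 6. Proof of Theorem 4

The hypotheses imply $L\to\infty$, because $\max d_i=O(a_n)=o(\ell)$. Along any subsequence satisfying (W) and (B),
$$\sigma=\lim_K\lim_nb_n^{-2}\sum_{i>K}h_{(i)}^2\le\bar\sigma,\qquad \alpha=\lim_K\lim_n\ell^{-1}\sum_{i>K}d_ih_i>0 .$$
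So if (2) holds, the selection principle and Theorem 3(a) give tightness and identify all subsequential limits.

Now suppose that (2) fails. There are two cases.

*Case 1: the first two conditions hold, but $t\bar\sigma\ge1$.* Choose increasing $n_K$ such that $b_n^{-2}\sum_{i>K}h_{(i)}^2\ge\bar\sigma-1/K$ for $n=n_K$. A further subsequence satisfies (B) with $\sigma=\bar\sigma$. Theorem 3(b) gives divergence.

*Case 2: one of the first two conditions fails.* Pass to a subsequence on which one of the following holds:

(i) $\sum h_i^2/b_n^2\to\infty$;

(ii) $\sum h_i^2=O(b_n^2)$ and $\sum d_ih_i/\ell\to\infty$.

We may also assume $\ell^{-1}\sum_{i:h_i\ge1}d_i\to\alpha_0>0$. Then $h\wedge1$ satisfies (B) with $(\alpha,\beta,\sigma)=(\alpha_0,0,0)$. Take the coupling and labelling given by Theorem 2 for $h\wedge1$, but define $y_j^n=h(C_{n,j})/b_n$ with the full black degrees. For each $j$,
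$$x_j^n\to\mathbf x_j>0,\qquad y_j^n\ge\alpha_0\mathbf x_j-o_{\mathbb P}(1).$$

We claim that $\|y^n\|\to\infty$ in probability. Under (i), this follows from $\|y^n\|^2\ge\sum h_i^2/b_n^2$. Under (ii), consider, for rationals $0<s<s'$,
$$b_n^{-1}\sum_ih_i1_{\{s<\xi_i^n\le s'\}} .$$
Since $\max r_i$ is bounded, this has mean at least $c(s,s')\sum d_ih_i/\ell\to\infty$. Its variance is at most $\sum h_i^2/b_n^2=O(1)$. So it tends to infinity in probability. Almost surely some such interval $[s,s']$ lies inside an excursion, and then the vertices counted lie in a single white component for large $n$. The claim follows.

Pass to a subsequence along which these statements hold a.s., and apply Lemma 8 conditionally on the white graph. For each $k$, the components $C_{n,1},\dots,C_{n,k}$ are connected to each other at time $t$ whp. Since $\sum_j\mathbf x_j=\infty$, we conclude that $\zeta_{n,1}(t)\to\infty$ in probability along this subsequence. ∎
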